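# Limits to Clustering in Globally Coupled Maps: Number, Ordering and Stability of Clusters for Arbitrary Coupling Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact laws are derived for the clusters of globally coupled quadratic maps with an arbitrary permutable coupling function. On any Lyapunov stable attractor, whether periodic, quasiperiodic or chaotic, each cluster must be the group of elements nearest to the critical point throughout one connected band of the attractor. The number of clusters therefore cannot exceed the number of bands. This condition is shown to be the only restriction on the ordering of the clusters: every ordering compatible with it occurs, with arbitrary cluster sizes, for some polynomial mean field coupling. For $P$ clusters in period $P$ there are $2^{P^2-O(P\log P)}$ such orderings. A necessary and sufficient condition for the linear stability of periodic clusters is also obtained from the response of a single driven map. It extends the slope criterion of Cosenza and Parravano to every differentiable permutable coupling, every period and every number of clusters.

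PACS numbers: 05.45.Ra, 05.45.Xt

## I. INTRODUCTION

Nonlinear units that interact through a common field are found in Josephson junction arrays and in ensembles of electrochemical oscillators [1,2]. The globally coupled map (GCM) system [3] is the simplest model of this situation. One of its characteristic behaviors is clustering, in which identical elements split into internally synchronized groups. The clusters may move periodically or chaotically [3,4], and they may coexist with unsynchronized elements [5].

Since all the elements receive the same signal, a GCM system can be compared with a single driven map [6]. Cosenza and Parravano [7] developed this analogy for general permutable couplings. They predicted two-cluster, period-two states from the fixed points of an associated coupling function $\Theta$. For such states with a constant coupling $H=C$, and for couplings satisfying $\sum_i\partial H/\partial x_i=0$, they showed that $d\Theta/dC>1$ implies instability. They left open how the regions of drives that allow the various clustered states depend on parameters. Shimada and Kikuchi [8] analyzed the stability of periodic clusters under mean field coupling. Cano and Cosenza [9] later used Singer's theorem [10] to relate clusters in a constant field to the unique stable cycle of the driven map. These uses of the analogy require a constant or periodic drive. Bounds on the number of attracting responses to an aperiodic drive are known for monotone maps [11], but the quadratic map is not monotone.

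In this paper, we determine which arrangements of clusters are possible in a GCM system with quadratic local dynamics, without assuming that the motion is periodic. We prove a sharp bound on the number of clusters together with its converse. We also replace the slope criterion of Ref. [7] by an exact stability condition for general periodic states.

The system and the necessary definitions are introduced in Sec. II. The bound is presented in Sec. III, and the possible orderings of clusters are classified in Sec. IV. Section V deals with stability, and Sec. VI contains the conclusions. The proofs are given in three Appendices.

## II. CLUSTERS, BANDS AND THE DRIVEN MAP

Consider the GCM system

$$x_{t+1}(i)=(1-\epsilon)f(x_t(i))+\epsilon H(x_t(1),\ldots,x_t(N)),\qquad f(x)=1-rx^2, \tag{1}$$

with $r\neq0$ and $\epsilon\ne0,1$. The coupling function $H$ is continuous and permutable, that is, unchanged by any permutation of its arguments. Examples are the mean fields $\langle x\rangle$ and $\langle f\rangle$, the dispersion $\Delta x$, and the geometric mean $\bar x=\prod_i|x(i)|^{1/N}$. The associated driven map is

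$$s_{t+1}=(1-\epsilon)f(s_t)+\epsilon L_t . \tag{2}$$

With $a=r(1-\epsilon)$ and $y=-ax$, Eq. (1) takes the form

$$y_{t+1}(i)=y_t(i)^2+c_t,\qquad c_t=-a(1-\epsilon+\epsilon H). \tag{3}$$

The same change of variable applies to Eq. (2), with $L_t$ in place of $H$.

Following Ref. [12], we call *attractor* a set $A\subset\mathbb R^N$ that is the $\omega$-limit set of a bounded orbit and is Lyapunov stable. The latter means that orbits starting close enough to $A$ remain in any prescribed neighborhood of it. Stable periodic orbits, attracting quasiperiodic tori and asymptotically stable transitive chaotic sets are all included.

A *cluster* is a maximal set of at least two elements whose states coincide at every point of $A$. We denote by $K$ the number of clusters, by $N_k$ their sizes, and by $p_k=N_k/N$ their fractions. Elements that belong to no cluster are allowed, but they are not counted in $K$.

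The *bands* of $A$ are its connected components in $\mathbb R^N$, and $Q$ is their number. When $Q$ is finite, the dynamics permutes the bands, because it maps $A$ onto itself. The permutation is a single cycle, because an $\omega$-limit set cannot be split into two disjoint compact invariant sets. For an orbit of minimal period $P$ one has $Q=P$.

## III. LIMIT ON THE NUMBER OF CLUSTERS

We say that a cluster is *central* on a band if, everywhere on that band, it is strictly nearer to the critical point $x=0$ than every element outside it. The following result is proved in Appendix A.

**Result 1.** *On any attractor of Eq. (1), no cluster ever has the same modulus as an element outside it, and every cluster is central on at least one band. Consequently,*

$$K\le Q. \tag{4}$$

The bound does not depend on $N$, $r$, $\epsilon$ or the form of $H$. For linearly stable periodic orbits it can be obtained from Singer's argument [10], applied to the composition of $P$ quadratic maps. That argument uses a return map of the line, which does not exist when the coupling function moves quasiperiodically or chaotically. Equation (4) holds in these cases too. In particular, a single-band chaotic attractor or a connected invariant torus supports at most one cluster. Several clusters can persist only if the attractor breaks into at least as many pieces.

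Result 1 also restricts the sizes. Call two bands equivalent if a permutation of the elements maps one onto the other. Clusters that are central on equivalent bands have the same size. Hence the number of different cluster sizes is at most the number of inequivalent bands.

The bound is attained for every $K$ with the usual couplings. Choose $r$ so that $f$ has a stable cycle of period $K$, and place one cluster of arbitrary size on each point of the cycle. For $\epsilon=0$ this is a linearly stable orbit with $Q=K$. It persists for small $\epsilon$ whenever $H$ is continuously differentiable near it. The symmetric states of Ref. [8] also have $K=Q$.

Milnor attractors that are not Lyapunov stable are common in GCM systems [13], and Eq. (4) is not claimed for them. The proof nevertheless gives an alternative for any compact $\omega$-limit set with $K>Q$. Either a cluster meets an outside element somewhere on the set, or some cluster is uniformly repelling against splitting.

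## IV. PREDICTION OF THE POSSIBLE CLUSTER PATTERNS

By Result 1, the clusters keep a fixed left-to-right order on each band. Suppose that $Q$ is finite, and let $\pi_t$ be this order, in the variable $y$, on the band visited at time $t$. The sequence $\pi_t$ repeats after $Q$ steps even when the motion is chaotic.

Equation (3) arranges the clusters at time $t+1$ according to their moduli at time $t$. Call the first cluster of $\pi_{t+1}$ the *pivot* at time $t$. The clusters to the right of the pivot in $\pi_t$ keep their relative order in $\pi_{t+1}$, and those to its left have their relative order reversed. Any step with this property will be called a *fold*.

A *pattern* of period $Q$ is a sequence of orders $\pi_t$, with $t$ taken modulo $Q$, in which every step is a fold. A pattern is *admissible* if each cluster is the pivot at least once. Result 1 implies that the pattern of an attractor is admissible. The converse is proved in Appendix B.

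**Result 2.** *Take any admissible pattern of period $Q$ with $K\ge2$ clusters, any sizes $N_k\ge2$, and any $r\ne0$, $\epsilon\neq0,1$. There is a polynomial $g$ such that Eq. (1), with*

$$H=\frac1N\sum_{i=1}^N g(x(i)), \tag{5}$$

*has a linearly stable orbit of minimal period $Q$ with this pattern and these sizes.*

Thus, a pattern occurs on an attractor of some permutable GCM system if and only if it is admissible. Moreover, the pattern of any chaotic or quasiperiodic attractor with finitely many bands is reproduced by stable periodic responses of the driven map. The polynomial $g$ depends on the pattern, and a coupling fixed in advance may realize only some of the admissible ones.

Consider now the extreme case of $P$ clusters in period $P$. Each cluster is the pivot exactly once, so we may label it by the time at which this happens. Let $n_P$ be the number of admissible patterns with this labeling. Appendix B shows that $n_2=1$, $n_3=4$ and, for $P\ge4$,

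$$2^{P(P-\lceil\log_2P\rceil-3)}\le n_P\le2^{P(P-1)} . \tag{6}$$

Each pattern occupies a nonempty open set of period-$P$ drives. These sets are disjoint, since such a drive admits at most $P$ stable responses of period $P$ (Appendix A). The region of drives that allows $P$ clusters in period $P$ therefore has at least $n_P$ connected components. The structure of an individual component is covered by the general theory of hyperbolic components [14].

For $P=2$ this region is the diamond found numerically in Ref. [7], and it can be given in closed form. Let two period-two responses of Eq. (3) have sum $-b$ and difference $e>0$ at time $0$. At time $1$ their difference is $-be$, so periodicity requires their sum to be $-1/b$. Their multipliers are

$$\Lambda_{1,2}=1-be^2\pm e\,(b^2-1/b).$$

Solving for $q=be^2$ and $b$ gives

$$q=1-\frac{\Lambda_1+\Lambda_2}{2},\qquad b=\exp\left[\frac23\,\mathrm{arsinh}\,\frac{\Lambda_1-\Lambda_2}{4\sqrt q}\right].$$

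Averaging Eq. (3) over the two responses then yields

$$c_0=-\frac{b^2}{4}-\frac{2+q}{4b},\qquad c_1=-\frac1{4b^2}-\frac{(2+q)b}{4}. \tag{7}$$

For all $r$ and $\epsilon$, the diamond is the image of the square $|\Lambda_1|,|\Lambda_2|<1$ under Eq. (7), followed by $L_t=-(1-\epsilon+c_t/a)/\epsilon$.

## V. STABILITY OF CLUSTERS FROM THE ASSOCIATED COUPLING FUNCTION

Consider an orbit of period $P$ on which all the elements belong to $K$ clusters with states $\chi_t(k)$. Assume that $H$ is continuously differentiable near the orbit. Each cluster follows a response of the driven map, with multiplier

$$\Lambda_k=\prod_{t=1}^P(1-\epsilon)f'(\chi_t(k)).$$

If all $\Lambda_k\neq1$, these responses continue to responses $\bar s_t(k)$ for nearby period-$P$ drives. The associated coupling function $\Theta_t(L_1,\ldots,L_P)$ is the value of $H$ when the clusters are placed at $\bar s_t(k)$ [6,7]. Its matrix of slopes is a sum over clusters,

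$$S_{tt'}=\frac{\partial\Theta_t}{\partial L_{t'}}=\sum_{k=1}^KS^{(k)}_{tt'},\qquad S^{(k)}_{tt'}=\frac{\partial H}{\partial\chi_t(k)}\,\frac{\partial\bar s_t(k)}{\partial L_{t'}}. \tag{8}$$

Let $n=n(t,t')$ be the integer in $\{1,\ldots,P\}$ congruent to $t-t'$ modulo $P$, and define

$$S_{tt'}(z)=z^{-n}\sum_{k=1}^K\frac{1-\Lambda_k}{1-\Lambda_kz^{-P}}\,S^{(k)}_{tt'}, \tag{9}$$

so that $S(1)=S$. The following result is derived in Appendix C.

**Result 3.** *The product $\mathbf J$ of the $N\times N$ Jacobian matrices along the orbit satisfies*

$$\det(I-z^{-P}\mathbf J)=\prod_{k=1}^K(1-\Lambda_kz^{-P})^{N_k}\,\det[I-S(z)]. \tag{10}$$

*The orbit is linearly stable if and only if all $|\Lambda_k|<1$ and $\det[I-S(z)]\neq0$ for $|z|\ge1$. It is unstable whenever $\det(I-S)<0$.*

The slopes in Eq. (8) describe only the response to drives of period $P$. Together with the $\Lambda_k$, they nevertheless fix the whole Floquet spectrum, including the multipliers that cause period doubling or quasiperiodicity.

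The condition simplifies for a constant coupling $H=C$ maintained by $K$ clusters that occupy the $K$ phases of a period-$K$ cycle. Suppose that $H$ is unchanged when the cluster states are shifted cyclically. This holds for equal sizes, and also for two clusters of any sizes when $H=\Delta x$. Then all $\Lambda_k$ equal a common value $\Lambda$, and $\theta_n=\partial\Theta_t/\partial L_{t-n}$ does not depend on $t$. The slope used in Ref. [7] is $\Theta'=d\Theta/dC=\sum_n\theta_n$. The Floquet multipliers are $\Lambda$, repeated $N-K$ times, and the $K$th powers of the roots of

$$\Phi(z)=z^K-\Lambda-(1-\Lambda)\sum_{n=1}^K\theta_nz^{K-n}. \tag{11}$$

Note that $\Phi(1)=(1-\Lambda)(1-\Theta')$. If $\Theta'>1$, then either $\Lambda>1$ or $\Phi$ has a real root greater than one. Hence *$d\Theta/dC>1$ implies instability for every such coupling and every $K$*. The restriction $\sum_i\partial H/\partial x_i=0$ is unnecessary.

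For two clusters, put $\gamma=\epsilon\sum_i\partial H/\partial x_i$ and $E=(1-\Lambda)(1-\Theta')$. Since $(1-\Lambda)\theta_1=\gamma$ by Eq. (C2), we have

$$\Phi(z)=z^2-\gamma z+\gamma+E-1 .$$

Both roots lie inside the unit circle exactly when $\Phi(1)>0$, $\Phi(-1)>0$ and $\Phi(0)<1$. The state is therefore linearly stable if and only if

$$|\Lambda|<1,\qquad \max(0,-2\gamma)<(1-\Lambda)(1-\Theta')<2-\gamma . \tag{12}$$

For $\gamma=0$ the multiplier is $z^2=1-E$, which is the formula of Ref. [7].

The period-two cycle $[\alpha,\beta]$ of the steadily driven map obeys

$$\alpha+\beta=\frac1a,\qquad \Lambda=4a^2\alpha\beta=4-4a(1-\epsilon+\epsilon C).$$

Substituting these relations in Eq. (12) settles all four couplings of Ref. [7]. For $r>0$ and $0<\epsilon<1$, at a solution of $\Theta(C)=C$ with $-1<\Lambda<1$, one obtains:

| $H$ | $\gamma$ | $\Theta'$ | Linearly stable if and only if |
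|---|---|---|---|
| $\langle x\rangle$ | $\epsilon$ | $0$ | $\Lambda>\epsilon-1$ |
| $\langle f\rangle$ | $-\epsilon/(1-\epsilon)$ | $\gamma$ | $\epsilon-1<\Lambda<1-2\epsilon$ |
| $\Delta x$ | $0$ | $2a\epsilon C/(1-\Lambda)$ | $\Lambda<1-2a\epsilon C$ |
| $\bar x$ (with $\Lambda\neq0$) | $2a\epsilon C/\Lambda$ | $-\gamma$ | $-\frac{1-\Lambda}{3-\Lambda}<\gamma<\frac{1+\Lambda}{2-\Lambda}$ |

For example, take $r=2$ and $\epsilon=0.4$. The dispersion solution $C=1/4$ is stable and the solution $C=1/12$ is unstable, as reported in Ref. [7]. The solution $C=5/12$ for $\langle f\rangle$ has $\Lambda=0.32>1-2\epsilon$. It is unstable although $\Theta'=-2/3$, which shows that the slope alone does not decide stability.

## VI. CONCLUSIONS

We have shown that the number of clusters on an attractor of globally coupled quadratic maps is limited by the number of its bands, for every continuous permutable coupling and every kind of motion. The limit arises because a cluster can resist splitting only if it takes its turn as the group nearest to the critical point. Within the class of permutable couplings, this is the only restriction on the orderings of the clusters.

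For periodic states, the driven map also gives a complete answer to the question of linear stability. The known slope criterion corresponds to the value at $z=1$ of a determinant whose zeros decide stability in general.

Equation (4) involves no knowledge of the coupling function, so it may be useful when that function is unknown. It remains to be determined which admissible patterns are selected by a given coupling, such as $\langle f\rangle$.

## APPENDIX A: ON THE RELATION BETWEEN CLUSTERS AND BANDS

We work in the variable $y$ and write $F$ for the map of $\mathbb R^N$ defined by Eq. (3). Fix a cluster and two different elements $i,i'$ in it. If the cluster contains all the elements, there is nothing to prove.

**1. Separation.** This step adapts a symmetry argument of Refs. [12,15]. Suppose that $y^*(i)=y^*(j)$ at some point $y^*\in A$, with $j$ outside the cluster. Let $\sigma$ exchange the coordinates $i$ and $j$, and let $y_t$ be an orbit whose $\omega$-limit set is $A$.

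Since $H$ is permutable, $\sigma y_t$ is also an orbit. It comes arbitrarily close to $\sigma y^*=y^*\in A$. By Lyapunov stability it eventually remains in every neighborhood of $A$, so its $\omega$-limit set $\sigma A$ is contained in $A$.

For every $y\in A$, the coordinates $i$ and $i'$ of $\sigma y$ are then equal. This says that $y(j)=y(i')$ throughout $A$, contrary to the choice of $j$.

The equality $y^*(i)=-y^*(j)$ is also impossible, because it would make the two coordinates equal at $F(y^*)\in A$. Thus $|y(i)|-|y(j)|$ never vanishes on $A$, and it has a constant sign on each band.

**2. An inequality independent of the drive.** Let $\ell_-$ and $\ell_+$ be the distances from $y(i)$ to the nearest elements outside the cluster on its left and on its right. A distance is infinite if there is no such element. Define

$$\rho(y)=\frac1{\ell_-}+\frac1{\ell_+}. \tag{A1}$$

By step 1, $\rho$ is positive and continuous on a neighborhood of $A$. It is the density of the cross-ratio metric used in one-dimensional dynamics [16], here attached to an interval whose ends move with the other elements.

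Take $y\in A$, put $u=|y(i)|$, and suppose that some outside element has modulus less than $u$. Among the outside elements, let $v$ be the largest modulus below $u$ and $w$ the smallest modulus above $u$, possibly $w=\infty$.

If $y(i)=u$, the outside elements on the left lie at positions $\le v$, and those on the right lie at positions $\ge w$. The case $y(i)=-u$ is symmetric. Hence

$$\rho(y)\le\frac1{u-v}+\frac1{w-u}.$$

After one iteration, the two distances are exactly $u^2-v^2$ and $w^2-u^2$, whatever the value of $c_t$. Partial fractions give

$$2u\,\rho(Fy)=\frac1{u-v}+\frac1{u+v}+\frac1{w-u}-\frac1{w+u}.$$

Therefore

$$2|y(i)|\,\rho(Fy)-\rho(y)\ \ge\ \frac1{u+v}-\frac1{u+w}\ >\ 0. \tag{A2}$$

**3. Splitting.** Suppose that the cluster is central on no band. By step 1, at every point of $A$ some outside element has a smaller modulus, so Eq. (A2) holds on all of $A$. The function

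$$\Gamma(y)=|y(i)+y(i')|\,\frac{\rho(Fy)}{\rho(y)}$$

is continuous near $A$ and exceeds $1$ on $A$. Hence $\Gamma\ge\kappa>1$ on some compact neighborhood $U$ of $A$.

The function $D(y)=|y(i)-y(i')|\,\rho(y)$ is bounded on $U$. By Eq. (3), it satisfies

$$D(Fy)=\Gamma(y)D(y)\ge\kappa D(y),\qquad y\in U. \tag{A3}$$

Every orbit starting in $U$ with $y(i)\ne y(i')$ must therefore leave $U$. Such initial conditions exist arbitrarily close to $A$, which contradicts Lyapunov stability.

So every cluster is central on some band. At most one cluster can be central on a given band, and Result 1 follows. Equation (A3) used only separation and the invariance of $A$, which proves the alternative stated at the end of Sec. III.

Step 2 also applies to any finite set of distinct period-$P$ responses of the driven map. Their moduli are distinct at all times, since periodic responses cannot merge. Multiplying the inequalities $2|y(i)|\rho(Fy)>\rho(y)$ over one period shows that a response that is never the nearest to $0$ has $|\Lambda|>1$. Thus at most $P$ of them are stable.

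## APPENDIX B: ON THE REALIZATION AND NUMBER OF PATTERNS

**1. Construction of the drive.** We use a real version of Thurston's pullback method (see Ref. [16]) and give the required estimates explicitly. Put $m=5^{-Q}$ and $\delta=m^3$. Choose distinct numbers $\eta_0,\ldots,\eta_{Q-1}$ in $(0,m^2/2]$.

Let $\xi\in\mathbb R^K$ have distinct entries in the order $\pi_{t+1}$, with least entry $0$ and greatest entry at most $5$. Define

$$y_t(k)=\pm\sqrt{\xi(k)+\eta_t^2}. \tag{B1}$$

The minus sign is taken exactly for the clusters to the left of the pivot in $\pi_t$. The pivot itself is placed at $\eta_t$.

By the definition of a fold, the entries of $y_t$ are in the order $\pi_t$. They satisfy $|y_t(k)|\le\sqrt6<5/2$ and

$$y_t(j)^2-y_t(k)^2=\xi(j)-\xi(k). \tag{B2}$$

It follows that

$$|y_t(j)-y_t(k)|\ge\tfrac15|\xi(j)-\xi(k)|\qquad\text{for all } j,k, \tag{B3}$$

$$|y_t(j)-y_t(k)|\ge|\xi(j)-\xi(k)|^{1/2}-\eta_t\qquad\text{if } j \text{ is the pivot.} \tag{B4}$$

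Translate $y_t$ so that its least entry is $0$. The result is a vector of the same kind as $\xi$, now in the order $\pi_t$, and the step can be repeated.

Let $\Omega$ be the set of such vectors in the order $\pi_0=\pi_Q$ whose consecutive entries differ by at least $\delta$. It is compact and convex. It is nonempty because admissibility gives $K\le Q$. Start in $\Omega$ and make the $Q$ backward steps $t=Q-1,\ldots,0$.

By Eq. (B3), all distances remain at least $m\delta=m^4$. For any pair $j,k$, there is a step at which $j$ is the pivot. By Eq. (B4), their distance after that step is at least $m^2/2$. The remaining steps leave it at least $5^{-(Q-1)}m^2/2>\delta$.

The $Q$ steps thus map $\Omega$ continuously into itself, and Brouwer's theorem provides a fixed point. The corresponding vectors $y_t$, with $t$ taken modulo $Q$, satisfy

$$y_{t+1}(j)-y_{t+1}(k)=y_t(j)^2-y_t(k)^2$$

by Eq. (B2). Hence they are responses of Eq. (3) to a common periodic drive $c_t$, or equivalently $L_t$. Each passes through some $\eta_t$, so

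$$|\Lambda_k|=\prod_t|2y_t(k)|\le m^2\,5^{Q-1}<1 .$$

**2. Construction of the coupling.** Every entry other than a pivot has modulus at least $m^2$, by Eq. (B1). Each value $\eta_t$ is therefore taken by only one cluster, and at only one time in the period. In particular, the minimal period is $Q$.

Let $k_t$ be the pivot at time $t$. By Hermite interpolation, there is a polynomial $g$ with the following properties:

- $g'=0$ at all the points $x=-y_t(k)/a$;
- $g(-\eta_t/a)=L_t/p_{k_t}$ for each $t$;
- $g=0$ at the remaining points $-y_t(k)/a$.

The coupling (5) then equals $L_t$ at time $t$, so the responses form an orbit of Eq. (1). The gradient of $H$ vanishes on this orbit, and its Floquet multipliers are just the $\Lambda_k$. This proves Result 2.

**3. Counting.** Let $K=Q=P$, with cluster $t$ the pivot at time $t$. Assign to cluster $k$ at time $t$ the symbol $-$, $0$ or $+$ according to whether it lies to the left of the pivot, is the pivot, or lies to its right.

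The folds force the usual kneading rule [17]. To compare two clusters at time $t$, read their symbols from that time until they first differ. Order the differing symbols by $-<0<+$, and reverse the outcome if an odd number of common $-$ symbols has been read. The symbols differ within one period, because the two zeros occur at different times.

The table of symbols thus determines the pattern, which gives $n_P\le2^{P(P-1)}$. Conversely, the rule applied to any such table gives orders $\pi_t$. In passing to $\pi_{t+1}$, the $+$ clusters keep their relative order and the $-$ clusters reverse it. The table therefore defines a pattern with the prescribed pivots exactly when cluster $t$ is first in $\pi_{t+1}$ for every $t$.

In particular, each cluster must have the symbol $-$ just after its $0$, so $n_2=1$. For $P=3$, cluster $k$ has the word $(0,-,\tau_k)$. The condition then forbids exactly the cases $\tau_{k-1}=\tau_k=-$, with indices modulo $3$. At most one $\tau_k$ can be $-$, so $n_3=4$.

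For $P\ge4$, put $\nu=\lceil\log_2P\rceil$. Let $W$ be the string formed by one $-$ followed by $\nu$ symbols $+$. Starting at its pivot time, give each cluster the symbol $0$, then $W$, and then a block of $P-\nu-2$ signs that does not contain $W$.

The fraction of blocks containing $W$ is at most $P\,2^{-\nu-1}\le1/2$. Each cluster therefore has at least $2^{P-\nu-3}$ choices. From time $t+1$, only cluster $t$ reads $W$. By the kneading rule, it precedes every cluster that does not read $W$. All these tables define patterns, which proves Eq. (6).

## APPENDIX C: ON THE FLOQUET MULTIPLIERS AND THE SLOPES OF THE ASSOCIATED COUPLING FUNCTION

We apply the determinant reduction familiar from periodic feedback systems [18] and express its outcome through the slopes of $\Theta$. The linearization of Eq. (1) is

$$\xi_{t+1}(i)=d_t(i)\xi_t(i)+\epsilon\,h_t\cdot\xi_t ,$$

where $d_t(i)=(1-\epsilon)f'(x_t(i))$ and $h_t=\nabla H(x_t)$.

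Within a cluster, $d_t(i)$ is constant, and so is $h_t(i)$ because $H$ is permutable. A perturbation that is supported on cluster $k$ and has zero sum is therefore an eigenvector of $\mathbf J$ with eigenvalue $\Lambda_k$. Since $N_k\ge2$, linear stability requires $|\Lambda_k|<1$.

On sequences of period $P$, define

$$(\mathcal D\xi)_{t+1}(i)=d_t(i)\xi_t(i),\qquad(\mathcal W\xi)_t=h_t\cdot\xi_t,\qquad(\mathcal U\varphi)_{t+1}(i)=\varphi_t .$$

The matrix $\mathcal A=\mathcal D+\epsilon\,\mathcal U\mathcal W$ is block cyclic, with the Jacobian matrices as its blocks. Thus $\det(I-\mathcal A/z)=\det(I-z^{-P}\mathbf J)$. In the same way,

$$\det(I-\mathcal D/z)=\prod_k(1-\Lambda_kz^{-P})^{N_k}.$$

The identity $\det(I-XY)=\det(I-YX)$ gives

$$\det(I-\mathcal A/z)=\det(I-\mathcal D/z)\,\det\!\left[I-\epsilon\,\mathcal W(z-\mathcal D)^{-1}\mathcal U\right].$$

The sequence $\xi=(z-\mathcal D)^{-1}\mathcal U\varphi$ solves $z\xi_{t+1}(i)=d_t(i)\xi_t(i)+\varphi_t$. Iterating this equation $P$ times for an element $i$ of cluster $k$ yields

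$$\xi_t(i)=\frac1{1-\Lambda_kz^{-P}}\sum_{n=1}^Pz^{-n}G_{t,n}(k)\,\varphi_{t-n},\qquad G_{t,n}(k)=\prod_{l=1}^{n-1}d_{t-l}(i). \tag{C1}$$

For $z=1$ and $\varphi=\epsilon\,\delta L$, the same equation is the linearized driven map. Hence

$$\frac{\partial\bar s_t(k)}{\partial L_{t-n}}=\frac{\epsilon\,G_{t,n}(k)}{1-\Lambda_k}. \tag{C2}$$

The sum of $h_t(i)$ over cluster $k$ is $\partial H/\partial\chi_t(k)$. Equations (C1) and (C2) then show that $\epsilon\,\mathcal W(z-\mathcal D)^{-1}\mathcal U=S(z)$. This proves Eq. (10) and the stability condition.

Suppose now that $\det(I-S)<0$. If some $\Lambda_k>1$, the orbit is unstable. Otherwise Eq. (10) gives $\det(I-\mathbf J)<0$, so $\mathbf J$ has a real eigenvalue greater than one. This completes the proof of Result 3.

Finally, consider the constant coupling states of Sec. V. Shifting the drive by one time step shifts the cluster labels cyclically, which leaves $H$ unchanged. Thus $S_{tt'}=\theta_{n(t,t')}$, and $S(z)$ is a circulant matrix. Its eigenvalues are

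$$\frac{1-\Lambda}{1-\Lambda z^{-K}}\sum_{n=1}^K\theta_n(\omega z)^{-n},\qquad\omega^K=1 .$$

Substitution in Eq. (10) gives

$$\det(z^KI-\mathbf J)=(z^K-\Lambda)^{N-K}\prod_{\omega^K=1}\Phi(\omega z),$$

which yields the multipliers stated with Eq. (11).
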